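# When does the non-reversible inclusion process condense?

Claude

*Autonomous unpublished manuscript*

**Abstract.** The reversible inclusion process with $N$ particles condenses on one site when its diffusion parameter satisfies $d_N\log N\to0$, and its metastable hierarchy is known. Condensation was expected without reversibility as well. We show that this is false. On complete graphs we find the optimal condition valid for all rates: condensation holds for $d_N\le c(\log N)^2/N$ and can fail for $d_N\ge C(\log N)^2/N$. We also find the full hierarchy of time scales there when $Nd_N\to0$. On sparse graphs condensation can fail for every subexponential $d_N$, and the stationary state is then selected by a zero-sum game. On a driven ring of $2n$ sites with generic rates, the condensate splits into $n$ macroscopic pieces. No proof uses a formula for the invariant measure.

## 1. Introduction

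### 1.1 The model and previous results

Let $S$ be a finite set with $|S|\ge2$, and let $r$ be irreducible jump rates on $S$ with $r(x,x)=0$. Let $d=d_N\in(0,1]$. The inclusion process on $\mathcal H_N=\{\eta\in\mathbb N^S:\sum_x\eta_x=N\}$ has generator
$$\mathcal Lf(\eta)=\sum_{x,y}q_{xy}\,[f(\eta^{xy})-f(\eta)],\qquad q_{xy}=\eta_x(d+\eta_y)r(x,y),$$
where $\eta^{xy}$ is $\eta$ with one particle moved from $x$ to $y$. Write $\mu_N$ for its invariant law and $u=\eta/N$.

Let $\xi^x$ be the configuration with all particles at $x$, and put $\mathcal E=\{\xi^x:x\in S\}$. As in [KS], *condensation* means $\mu_N(\mathcal E)\to1$. Sites are *adjacent*, written $x\sim y$, if $r(x,y)+r(y,x)>0$. We call $d_N$ *subexponential* if $\log(1/d_N)=o(N)$.

If $r$ is reversible or preserves the uniform measure, then $\mu_N$ has product form, and condensation holds when $d_N\log N\to0$ [GRV, BDG]. For reversible $r$ and subexponential $d_N$, the time scales of the condensate are $1/d$, $N/d^2$ and $N^2/d^3$. These were established by Bianchi, Dommers and Giardinà [BDG] and by Kim [K1, K2]. A recent extension to infinite graphs [KL] is also reversible.

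For general $r$, no formula for $\mu_N$ is known. To my knowledge, the best results are those of Kim and Seo [KS]. They proved condensation when all $r(x,y)>0$ and $d_N\ll N^{-|S|-2}$, up to a logarithmic factor. Under further structural assumptions they identified the motion of the condensate. Their Conjectures 3.4 and 3.6 describe this motion for all $r$ under the sole condition $d_N\log N\to0$. Both rest on the expectation that condensation always occurs.

### 1.2 New results

Put
$$A(x,y)=r(x,y)-r(y,x),\qquad s_y(v)=\sum_xv_xA(x,y).$$
A small pile at $y$ grows at rate about $Ns_y(u)$.

**Theorem 1 (condensation).**

(a) If all pairs of sites are adjacent, then for large $N$,
$$\mu_N(\mathcal E^c)\le C\,d\log N\;e^{C\sqrt{Nd}}.$$
In particular there is $c_0=c_0(r)>0$ such that condensation holds whenever $Nd_N\le c_0\log^2N$.

(b) For every irreducible $r$, we have $\mu_N(\text{two adjacent sites are occupied})\le CNd\log N$.

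Let $Y$ be the chain on $S$ with rates $A(x,y)^+$. Let $S_1,\dots,S_n$ be its closed communicating classes and $\pi_i$ their invariant laws. Let $h_j(y)$ be the probability that $Y$, started at $y$, is absorbed in $S_j$. The *trace* of a process on a set is obtained by deleting the time spent outside that set. We identify $\mathcal E$ with $S$.

**Theorem 2 (hierarchy).** Suppose all pairs of sites are adjacent.

(a) Let $Nd_N\le c_0\log^2N$ and start in $\mathcal E$. On every time scale, the expected fraction of time spent outside $\mathcal E$ tends to $0$. The trace on $\mathcal E$, on the time scale $1/(Nd)$, converges in law to $Y$. If $n=1$, then $\mu_N(\xi^x)\to\pi_1(x)$. This is the case whenever $A(x,y)\ne0$ for all $x\ne y$.

(b) Let $Nd_N\to0$ and start in $\bigcup_iS_i$. The class label of the trace on $\bigcup_iS_i$, on the time scale $1/d$, converges in law to the chain with rates
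$$\rho(i,j)=\sum_{x\in S_i}\pi_i(x)\sum_{y:\,A(x,y)=0}r(x,y)h_j(y)>0\qquad(i\neq j).$$
The deleted time is negligible. If $\alpha$ is the invariant law of $\rho$, then $\mu_N(\xi^x)\to\sum_i\alpha_i\pi_i(x)$. Since $\rho$ is irreducible, this is the last time scale.

Part (b) disproves [KS, Conjecture 3.6] even where condensation holds. Take $S=\{1,2,3\}$ with $r(2,3)=2$ and all other rates equal to $1$. The condensate lives on $\{1,3\}$, where $r$ is symmetric. It jumps from $1$ to $3$ at rate $2$, whereas the conjectured rate is $r(1,3)=1$.

We now turn to the failure of condensation. Let
$$P=\{p\text{ a probability vector on }S:\ s_y(p)\le0\text{ for all }y\}.$$
This is the nonempty polytope of optimal strategies of the symmetric zero-sum game with loss matrix $A$. We use the following hypothesis.

> **(H)** There is a set $I\subsetneq S$ such that $A=0$ on $I\times I$ and every $p\in P$ is supported in $I$. Moreover, for each $p\in P$ there is a probability vector $p'$ with $\operatorname{supp}p'\subseteq\operatorname{supp}p$ and $s_y(p')<0$ for all $y\notin I$.

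**Theorem 3 (selection).** Assume (H). For each $\varepsilon>0$ there are $c,C>0$ such that, for all large $N$ and all $d\in(0,1]$,
$$\mu_N\big(\operatorname{dist}_{\ell^1}(u,P)>\varepsilon\big)\le (N/d)^Ce^{-cL}.$$
Here $L=N$ if no two sites of $I$ are adjacent, and $L=\min(\sqrt{Nd},N^{1/3})$ otherwise.

**Corollary 4.**

(a) *The order $\log^2N/N$ in Theorem 1 is optimal.* On $\{1,2,3,4\}$ let $r(1,2)=r(3,4)=2$ and $r(2,3)=r(4,1)=3$, with all other rates equal to $1$. There is $C_0$ such that $Nd_N\ge C_0\log^2N$ implies $\mu_N(\eta_1,\eta_3\ge N/4)\to1$.

(b) *Generic driven even rings do not condense.* Take nearest-neighbour rates on $\mathbb Z/2n\mathbb Z$, $n\ge2$, with $a_x:=A(x,x+1)>0$ and
$$\prod_{x\text{ odd}}a_x<\prod_{x\text{ even}}a_x.$$
Let $d_N$ be subexponential. Then, with probability tending to one, each odd site holds at least $cN$ particles, and the even sites hold $o(N)$. The opposite inequality exchanges the parities.

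(c) *Complete bipartite graphs.* Suppose the graph is complete bipartite with sides $V,V'$, and that no square minor of $A|_{V\times V'}$ vanishes. Then (H) holds with $I=V$ or $I=V'$. Suppose also that each $x$ has some $y$ with $A(x,y)>0$. Then $\mu_N(\max_xu_x\le1-c)\to1$ for subexponential $d_N$.

The homogeneous driven ring has a single condensate when $d_N\log N\to0$. By (b), an arbitrarily small change of one rate splits it. For i.i.d. positive rates with a density on $K_{n,n}$, the assumptions of (c) hold with probability at least $1-2n2^{-n}$.

For totally asymmetric rings we compute the limit exactly.

**Theorem 5.** In Corollary 4(b), suppose that $r(x+1,x)=0$ for all $x$. Then $u\to u^*$ in $\mu_N$-probability, where $u^*$ vanishes on even sites and
$$u^*_x\propto\Big(a_x\sum_{j\ge0}\prod_{i=1}^j\frac{a_{x+2i}}{a_{x+2i-1}}\Big)^{-1}\qquad(x\text{ odd}).$$

The example in Corollary 4(a) has a tie, $A(1,3)=0$. Restricting to generic rates does not improve the power of $N$ in Theorem 1.

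**Theorem 6.** For each $\beta\in(0,1)$ there is a nonempty open set of strictly positive rates on $\{0,1,2,3\}$ with the following property. If $N^{-\beta}\le d_N\le1$, then $\mu_N(\eta_1,\eta_2,\eta_3\ge N^{10/11})\to1$.

We do not classify all sparse graphs. For instance, generic driven odd rings with at least five sites remain open.

**Origin of the ideas.** Relative entropy with respect to an optimal strategy is a classical Lyapunov function for the replicator equation [HS]. Selection of several condensates was found in mean-field and deterministic models of driven Bose gases [VWKE, KWKF]. The replicator equation alone cannot determine $\mu_N$, since in Corollary 4(a) the answer depends on $d_N$.

Czyzowicz et al. [C+] used the entropy to bound the absorption time for $d=0$ by a polynomial. Lemma 8 below gives the much finer estimate needed here. The reduction to a chain on $\mathcal E$ follows [FI, KS]. The main new device is a bounded corrector to the entropy, which accounts for rare invasions of empty sites.

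## 2. Tools

Constants $c,C>0$ may depend on $r$ and on fixed parameters, but not on $N$, $d$ or $\eta$. Throughout, $N$ is large. Put $\bar r=\max_x\sum_yr(x,y)$ and $\eta(R)=\sum_{x\in R}\eta_x$.

We write $\Delta f$ for the increment of $f$ in a jump, and $\sum q(\cdot)$ for a sum over jumps weighted by their rates. The total rate is at most $CN^2$, and
$$\mathcal L(fg)=f\mathcal Lg+g\mathcal Lf+\textstyle\sum q\,\Delta f\Delta g.\tag{1}$$

Let $k\in[0,\infty)^S$ and suppose $\eta_x\ge1$ on $\operatorname{supp}k$. Read $k_x/\eta_x$ as $0$ when $k_x=0$. Expanding $q_{xy}$ gives
$$\sum_{x,y}q_{xy}\Big(\frac{k_y}{\eta_y}-\frac{k_x}{\eta_x}\Big)\ge-\sum_y\eta_ys_y(k)-\bar r\|k\|_1d,\tag{2}$$
with equality when $d=0$.

Directly from the rates, $\mathcal L\eta_y=\eta_ys_y(\eta)+O(Nd)$, and
$$\mathcal L\eta_y\ge N(d+\eta_y)\big(s_y(u)-\bar r/N\big),\qquad \textstyle\sum q|\Delta\eta_y|\le3\bar rN(d+\eta_y).\tag{3}$$

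For $1\le K\le N$ and a number $w\in(0,1]$, let $g_w(n)=nw/(nw+K)$. For a step $\Delta n=\pm1$ within $\mathbb N$, the ratio $\Delta g_w/(g_w'(n)\Delta n)$ lies in $[1-1/K,1+1/K]$. Hence (3) gives
$$\mathcal Lg_w(\eta_y)\ge N(d+\eta_y)\,g_w'(\eta_y)\,\big(s_y(u)-4\bar r/K\big).\tag{4}$$

Let $T_B$ be the hitting time of a nonempty set $B$. We use two standard facts. The first is the cycle formula: for $D\cap B=\emptyset$,
$$\mu_N(D)=\sum_{\eta\in B}\mu_N(\eta)\sum_{x,y}q_{xy}(\eta)\,\mathbb E_{\eta^{xy}}\int_0^{T_B}\mathbf 1_D(\eta(t))\,dt.\tag{5}$$
The second follows by restarting at the rings of an independent Poisson clock of rate $\theta$:
$$\min_\eta\mathbb E_\eta e^{-\theta T_B}\ge\delta\quad\Longrightarrow\quad\max_\eta\mathbb E_\eta T_B\le(\theta\delta)^{-1}.\tag{6}$$

**Lemma 7.** Let $B\subseteq B'\subseteq\mathcal H_N$. Suppose there are functions $U,W$ with the following properties.

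1. $0\le U\le N^{K_0}$, $U\ge1$ whenever all sites are occupied, and $\mathcal LU\ge dU$ off $B$.
2. $W$ takes values in $[0,\infty]$ and is finite on $B'$. Also $\mathcal LW\le0$ on $B'\setminus B$, $W\le w_0$ within one jump of $B$, and $W\ge w_1$ off $B'$.

Then $\mu_N(\mathcal H_N\setminus B')\le(N/d)^Cw_0/w_1$, where $C$ depends only on $r$ and $K_0$.

*Proof.* The process $e^{-dt}U(\eta(t))$ is a submartingale until $T_B$. So $\mathbb E_\eta e^{-dT_B}\ge N^{-K_0}$ if all sites are occupied.

From any configuration, some sequence of at most $|S|^2$ allowed jumps occupies all sites: move surplus particles along directed paths. Each of these jumps has rate at least $cd$, and the total rate is at most $CN^2$. Hence $\mathbb E_\eta e^{-dT_B}\ge(d/N)^C$ for every $\eta$. By (6), $\max_\eta\mathbb E_\eta T_B\le(N/d)^C$.

By optional stopping for $W$, an excursion from $B$ leaves $B'$ with probability at most $w_0/w_1$. Now apply (5) and the strong Markov property. ∎

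## 3. Proofs of Theorems 1 and 2

### 3.1 The process with $d=0$

The label $0$ refers to the dynamics with $d=0$, in which empty sites stay empty. Let $R$ be a connected component of the set of occupied sites, with $|R|\ge2$. Let $\tau$ be the first time a site of $R$ is emptied.

Tucker's theorem [T] states that for every antisymmetric matrix $A$ there is a probability vector $b$ with $bA\ge0$ and $b+bA>0$. Apply it to $A|_{R\times R}$ and put $Q=\operatorname{supp}b$. Then $s_y(b)\ge0$ on $R$, and $s_y(b)>0$ on $R\setminus Q$. Define
$$F=\prod_{x\in Q}(u_x/b_x)^{b_x/2},\qquad H=1-F.$$
Both lie in $[0,1]$ by the AM–GM inequality. For a jump from $x$ to $y$ in $R$, define $e_{xy}$ by
$$\frac{\Delta F}{F}=\ell_{xy}-e_{xy},\qquad \ell_{xy}=\frac12\Big(\frac{b_y}{\eta_y}-\frac{b_x}{\eta_x}\Big).$$

Let $\varphi(t)=(1-t/\eta_x)^{b_x/2}(1+t/\eta_y)^{b_y/2}$. The exponents sum to at most $1/2$, so Cauchy–Schwarz gives
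$$\varphi''(t)\le-\tfrac14\varphi(t)\big[b_x(\eta_x-t)^{-2}+b_y(\eta_y+t)^{-2}\big].$$
Therefore
$$e_{xy}=-\int_0^1(1-t)\varphi''(t)\,dt\ge c\,(b_x\eta_x^{-2}+b_y\eta_y^{-2}).$$
By (2),
$$\mathcal L_0H=F\Big(\tfrac12\sum_{y\in R}\eta_ys_y(b)+\sum q\,e\Big)\ge cF\Big(\eta(R\setminus Q)+\sum_{x\in Q}\sum_{y\sim x}\frac{\eta_y}{\eta_x}\Big).\tag{7}$$

**Proof of Theorem 1(b).** The last bracket in (7) is at least $1$. Indeed, either $R\ne Q$, or $Q$ contains two adjacent sites. So $\mathcal L_0F\le-cF$ before $\tau$. Since $F\ge N^{-1/2}$ before $\tau$, we get $\mathbb P^0(\tau>t)\le\sqrt Ne^{-ct}$.

Let $h(\eta)$ be the mean time, for $d=0$, until no two adjacent sites are occupied. At most $|S|$ sites can be emptied, so $h\le C\log N$. Then
$$0=\mu_N(\mathcal Lh)\le-\mu_N(\text{two adjacent sites are occupied})+\bar rNd\max h.\qquad∎$$

For the rest of this section all pairs of sites are adjacent, and $T=T_{\mathcal E}$.

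**Lemma 8.** For $1\le\kappa\le\log^3N$ and all $\eta$, we have $\mathbb E^0_\eta e^{-\kappa T}\ge e^{-C\sqrt\kappa}$. Consequently $\mathbb E^0_\eta T\le C$.

*Proof.* Now $R$ is the whole occupied set. By the strong Markov property and (6), it suffices to show $\mathbb E^0e^{-\kappa\tau}\ge e^{-C\sqrt\kappa}$. We first make three estimates, valid before $\tau$.

*Drift.* We claim $\mathcal L_0H\ge c$. If $Q=\{x\}$, then (7) gives $\mathcal L_0H\ge c\sqrt{u_x}\,(N-\eta_x)\ge c/2$. Otherwise choose $x\in Q$ minimizing $u_x$. Then $u_x\le1/2$ and $F\ge\sqrt{u_x}$, so (7) gives $\mathcal L_0H\ge c(1-u_x)/\sqrt{u_x}\ge c/2$.

*Jump size.* Let $\nu=\min_Qb_x/2$. For $x\in Q$ we have $F/\eta_x\le Cu_x^{b_x/2}/\eta_x\le CN^{-\nu}$. Hence $|\Delta H|$, $F|\ell_{xy}|$ and $Fe_{xy}$ are all at most $CN^{-\nu}$.

*Variance.* Since $\ell_{xy}^2$ is symmetric and all pairs are adjacent,
$$\sum q\,\ell^2\ge c\sum_{x,y\in R}u_xu_y\Big(\frac{b_x}{u_x}-\frac{b_y}{u_y}\Big)^2=2c\Big(\sum_{x\in R}\frac{b_x^2}{u_x}-1\Big)\ge2c\,(F^{-2}-1).$$
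The last step is AM–GM. Using $(\ell-e)^2\ge\ell^2/2-e^2$ and (7), we obtain
$$\textstyle\sum q(\Delta H)^2\ge cH-CN^{-\nu}\mathcal L_0H.$$

Now let $\Phi(h)=\cosh\sqrt{\lambda h}$. It satisfies $2\Phi'+4h\Phi''=\lambda\Phi$. Its power series shows that $0\le\Phi^{(j+1)}\le\lambda\Phi^{(j)}$ on $[0,\infty)$. If $\lambda N^{-\nu}$ is small, Taylor's formula and the three estimates give
$$\mathcal L_0\Phi(H)\ge\Phi'\,\mathcal L_0H+\tfrac14\Phi''\textstyle\sum q(\Delta H)^2\ge c_1(2\Phi'+4H\Phi'')=c_1\lambda\Phi(H),$$
with $c_1$ independent of $\lambda$. Take $\lambda=\kappa/c_1$. Then $e^{-\kappa t}\Phi(H)$ is a submartingale until $\tau$, so $1\le\cosh(\sqrt\lambda)\,\mathbb E^0e^{-\kappa\tau}$. ∎

### 3.2 Proof of Theorem 1(a)

The bound is trivial if $Nd\ge\log^2N$, so assume otherwise. Call *spontaneous* the jumps produced by the part $d\eta_xr(x,y)$ of the rates. Their total rate is at most $\kappa=\bar rNd$. Until the first of them, the process can be coupled to agree with the $d=0$ process.

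Apply Lemma 8 with $\max(\kappa,1)$. From any state, $\mathcal E$ is reached before the first spontaneous jump with probability at least $ce^{-C\sqrt\kappa}$. The mean time until one of these two events is at most $C$. Hence
$$T_*:=\max_\eta\mathbb E_\eta T\le Ce^{C\sqrt{Nd}}.$$

An excursion from $\xi^x$ starts at some $\zeta=(\xi^x)^{xy}$. For $d=0$, the count $\eta_y$ then starts from $1$. From state $j$ it moves up at rate $j(N-j)r(x,y)$ and down at rate $j(N-j)r(y,x)$.

The jump chain is a simple random walk, possibly biased. Its expected number of visits to $j$ is at most $C$, and at most $C(N-j)/N$ if $A(x,y)\le0$. Therefore
$$\mathbb E^0_\zeta T\le\frac{C\log N}N,\qquad\text{and}\qquad\mathbb E^0_\zeta\int_0^T\eta_y\,dt\le C\quad\text{if }A(x,y)\le0.\tag{8}$$

So the excursion contains a further spontaneous jump with probability at most $C\kappa\log N/N$, and
$$\kappa\,\mathbb E_\zeta T\le\kappa\,\frac{C\log N}N\,(1+\kappa T_*)\le Cd\log N\,e^{C\sqrt{Nd}}.\tag{9}$$
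Formula (5) with $B=\mathcal E$ proves the bound. We choose $c_0$ so that the right side of (9) tends to $0$ when $Nd\le c_0\log^2N$. ∎

### 3.3 Proof of Theorem 2

**(a)** Excursions begin at rate at most $\kappa$. So (9) bounds the expected fraction of any interval $[0,t]$ spent outside $\mathcal E$.

The trace on $\mathcal E$ has rates
$$R_N(x,z)=Nd\sum_yr(x,y)\,\mathbb P_{(\xi^x)^{xy}}\big(\eta(T)=\xi^z\big),\qquad z\ne x.$$
By (8), replacing $\mathbb P$ with $\mathbb P^0$ changes each probability by $O(d\log N)$. The gambler's ruin formula then gives $R_N(x,z)/(Nd)\to A(x,z)^+$, which proves convergence to $Y$.

The invariant law of the trace is $\mu_N(\cdot\mid\mathcal E)$, so its limit points are invariant for $Y$. Finally, $A$ vanishes between distinct closed classes. So $n=1$ if there are no ties. The same observation shows that $\rho(i,j)>0$.

**(b)** Here $\kappa\to0$ and $T_*\le C$. Fix $x\in S_i$ and $z\notin S_i$, and let $m=\eta(S\setminus S_i)$. Since $S_i$ is closed, $\mathcal L_0m\le0$ and $\mathcal Lm\le\kappa$. For either dynamics, the probability of entering $\mathcal E$ outside $S_i$, starting from $\eta$, is therefore at most $(m(\eta)+C)/N$.

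Couple the two dynamics from $(\xi^x)^{xy}$ until the first spontaneous jump. Their probabilities of ending at $\xi^z$ differ by at most
$$\kappa\,\mathbb E^0\int_0^T\frac{m+C}N\,dt\le\frac{C\kappa}N.$$
This uses (8): either $y\in S_i$ and $m\equiv0$, or $A(x,y)\le0$. Under $\mathbb P^0$, the probability of ending at $\xi^y$ is $1/N$ if $A(x,y)=0$, and is exponentially small if $A(x,y)<0$. Thus
$$R_N(x,z)/d\to r(x,z)\mathbf 1\{A(x,z)=0\}.$$

The chain $R_N$ therefore leaves $\bigcup_iS_i$ at rate $O(d)$, and returns in mean time $O(1/(Nd))$. So the additional deleted time is negligible.

Let $\mathcal R_N$ be the generator of the trace on $\bigcup_iS_i$. Within a class, its rates are $Nd(A^++o(1))$. From $x\in S_i$ to $S_j$, its total rate is $d(\rho_x(j)+o(1))$, where
$$\rho_x(j)=\sum_{y:A(x,y)=0}r(x,y)h_j(y).$$

Given a function $f$ of the label, put $\psi(x)=\sum_j\rho_x(j)(f(j)-f(i))$ for $x\in S_i$. Let $\mathcal Y$ be the generator of $Y$, and solve $\mathcal Y\phi=\pi_i(\psi)-\psi$ on each $S_i$. Then
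$$d^{-1}\mathcal R_N(f+\phi/N)\to\sum_j\rho(i,j)(f(j)-f(i))\qquad\text{on }S_i.$$
Since $f+\phi/N\to f$, this convergence of generators implies convergence in law in Skorokhod space [EK, Theorems 1.6.1 and 4.2.11]. Integrating against the invariant law shows that the limiting class weights are invariant for $\rho$. Together with (a), this identifies the limit of $\mu_N$. ∎

## 4. The selection principle

### 4.1 Proof of Theorem 3

Put $J=S\setminus I$ and $m=\eta(J)$. Let $\sigma=0$ if no two sites of $I$ are adjacent, and $\sigma=1$ otherwise. If $\sigma=1$ we may assume that $Nd$ exceeds any given constant, since otherwise the bound is trivial. Because $A=0$ on $I\times I$,
$$|\mathcal Lu_x|\le C(m+d)\quad\text{for all }x,\qquad\textstyle\sum q\le CN(m+d+\sigma N).\tag{10}$$

**Step 1: the sets $B$ and $B'$.** Call a probability vector *strict* if it is supported in $I$ and has $s_y<0$ for all $y\in J$. Strict vectors lie in $P$. Let
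$$D_p(u)=\sum_xp_x\log(p_x/u_x),\qquad a=\varepsilon^2/4.$$
Each $D_p$ is continuous on the simplex, with values in $[0,\infty]$.

For $p\in P$ and small $t>0$, the vector $p_t=(1-t)p+tp'$ is strict and satisfies $D_{p_t}(p)<a$. By compactness there is a finite set $\mathcal P$ of strict vectors such that $D:=\min_{p\in\mathcal P}D_p<a$ on $P$. Set
$$B=\{D\le a\},\qquad B'=\{D\le2a\}.$$
By Pinsker's inequality, $\operatorname{dist}_{\ell^1}(u,P)\le\varepsilon$ on $B'$. The compact set $\{D\ge a\}$ misses $P$. So there is $\delta>0$ with $\max_ys_y(u)\ge2\delta$ off $B$.

**Step 2: the corrector.** Take $g=g_1$ with $K=\max(1,8\bar r/\delta)$. Define
$$\chi_y=(s_y(u)-\delta)^+,\qquad G=\sum_{y\in J}\chi_y\,g(\eta_y),\qquad\Lambda=N\sum_{y\in J}\chi_y(d+\eta_y)g'(\eta_y).$$
Then $0\le G\le G_*$ for a constant $G_*$.

We apply (1) to each summand of $G$ and estimate the three terms.

- By (4), $\sum_{y\in J}\chi_y\mathcal Lg(\eta_y)\ge\delta\Lambda/2$.
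- By convexity of $\chi_y$ and (10), $\mathcal L\chi_y\ge-C(m+d)$.
- Since $|\Delta\chi_y|\le C/N$, (3) bounds the cross term by $C(m+d)$.

Using also $|\Delta(\chi_yg)|\le\chi_y|\Delta g|+|\Delta\chi_y|$, we get
$$\mathcal LG\ge c\Lambda-C(m+d),\qquad\textstyle\sum q|\Delta G|\le C(\Lambda+m+d+\sigma N).\tag{11}$$

Moreover, off $B$ and for $1\le t\le N$,
$$\Lambda+tm\ge c\min\big(Nd,\sqrt{tN}\big).\tag{12}$$
To see this, take $y$ with $s_y(u)\ge2\delta$. If $y\in I$, then $m\ge cN$. If $y\in J$ and $\eta_y=0$, then $\Lambda\ge cNd$. If $y\in J$ and $\eta_y\ge1$, then $\Lambda+tm\ge cN/\eta_y+t\eta_y\ge c\sqrt{tN}$.

**Step 3: the function $U$.** Let $k$ be a multiple of a strict vector, with $k_x\ge1$ on its support. Put $\Pi=\prod_{x\in\operatorname{supp}k}\eta_x^{k_x}$. Where $\Pi>0$, Bernoulli's inequality gives
$$\Pi(\eta^{xy})/\Pi(\eta)\ge(1-k_x/\eta_x)(1+k_y/\eta_y).$$
By (2), it follows that $\mathcal L\Pi\ge\Pi\,\big(cm-C(d+\sigma)\big)$.

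Jumps with an endpoint in $J$ contribute at most $C\Pi(m+d)$ to $\sum q|\Delta\Pi|$. Jumps within $I$ contribute at most $C\Pi\sigma N$, and they change $G$ by $O(1/N)$. Hence
$$\textstyle\sum q|\Delta\Pi\,\Delta G|\le C\Pi(m+d+\sigma).$$

Let $U=\Pi(1+\varepsilon_0G)$, with $\varepsilon_0>0$ small and fixed. By (1), (11) and (12), off $B$,
$$\mathcal LU\ge\Pi\big[c(m+\Lambda)-C(d+\sigma)\big]\ge\Pi\big[c\min(Nd,\sqrt N)-C(d+\sigma)\big]\ge dU.$$
Where $\Pi=0$, the inequality $\mathcal LU\ge dU$ is trivial. So $U$ satisfies condition 1 of Lemma 7.

**Step 4: the function $W$.** Let $\lambda=\varepsilon_1L$, with $\varepsilon_1>0$ small. We may assume that $\lambda$ exceeds any given constant. Put
$$W=e^{\lambda D}(1+G_*-G).$$
Fix $\eta\in B'\setminus B$, choose $p\in\mathcal P$ attaining $D$ at $\eta$, and let $f=e^{\lambda D_p}$. Since $e^{\lambda D}\le f$ with equality at $\eta$,
$$\mathcal LW(\eta)\le\mathcal L\big[f\,(1+G_*-G)\big](\eta).$$

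As $D_p\le2a$, we have $u_x\ge c$ on $\operatorname{supp}p$. A jump from $x$ to $y$ therefore gives
$$\Delta f/f=\lambda(p_x/\eta_x-p_y/\eta_y)+O(\lambda^2/N^2),\qquad|\Delta f|\le Cf\lambda/N.$$
By (2) and (10),
$$\mathcal Lf/f\le-c\lambda m+C\lambda d+C\lambda^2N^{-1}(m+d+\sigma N).$$
Combine this with (1) and (11). Since $\lambda/N\le\varepsilon_1$ is small and $\lambda$ is large,
$$\mathcal LW/f\le-c(\Lambda+\lambda m)+C(\lambda d+\sigma\lambda^2),$$
with $c,C$ independent of $\varepsilon_1$.

For either value of $\sigma$, the definition of $L$ gives
$$\lambda d+\sigma\lambda^2\le2\sqrt{\varepsilon_1}\,\min\big(Nd,\sqrt{\lambda N}\big).$$
By (12), $\mathcal LW\le0$ on $B'\setminus B$ once $\varepsilon_1$ is small enough. Lemma 7 now applies with $w_0=Ce^{\lambda a}$ and $w_1=e^{2\lambda a}$. ∎

### 4.2 Proof of Corollary 4

**(b)** The polytope $P$ is defined by $a_xp_x\le a_{x+1}p_{x+2}$ for all $x$. So on each parity class, $p$ is either identically zero or everywhere positive. Multiplying the inequalities over even $x$ rules out positivity on the even sites.

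Choose $\theta>1$ with $\theta^n=\prod_{\rm even}a_x/\prod_{\rm odd}a_x$. The equations $a_{x+1}p'_{x+2}=\theta a_xp'_x$, for odd $x$, define a strict vector. Thus (H) holds with $I$ the set of odd sites, and $L=N$. By compactness, the odd coordinates are bounded below on $P$. Apply Theorem 3.

**(a)** Here $A$ is the matrix of the four-site ring with $a=(1,2,1,2)$. So (H) holds, and
$$P=\{(t,0,1-t,0):1/3\le t\le2/3\}.$$
Apply Theorem 3 with $\varepsilon=1/12$, noting that $N/d\le N^2$.

**(c)** Let $Z\subseteq V$ be nonempty. We claim there are no nonzero vectors $v\ge0$ on $Z$ and $w\ge0$ on $V'$ with $vA\le0$ on $V'$ and $Aw\ge0$ on $Z$. Such vectors would satisfy $vAw=0$. The submatrix on $\operatorname{supp}v\times\operatorname{supp}w$ would then have both a left and a right kernel. This contradicts the assumption on minors.

Taking $Z=V$ shows that no $p\in P$ charges both sides. By convexity, all of $P$ lies on one side, say $V$.

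Now take $Z=\operatorname{supp}p$ and $v=p$. No probability vector $w$ on $V'$ has $Aw\ge0$ on $Z$. By the minimax theorem, some probability vector $p'$ on $Z$ has $p'A<0$ on $V'$. This proves (H).

The last assumption in (c) says that $P$ contains no point mass. Apply Theorem 3. ∎

## 5. Proof of Theorem 5

By Theorem 3, the complement of any neighbourhood of $P$ has mass at most $e^{-cN}$. This is negligible against every power of $N/d$.

Take a strict $p$, and a smooth $f$ equal to $D_p$ near $P$. By (2) and (10), $\mathcal Lf\le-cm+Cd$ near $P$. Since $\mu_N(\mathcal Lf)=0$, we get $\mu_N(m)\le Cd$.

The normalized currents $j_x=q_{x,x+1}/(Nd)$ therefore have bounded means. Pass to a subsequence along which the law of $u$ converges to some $\nu$, and the measures $\mu_N(j_x\,;u\in\cdot)$ converge to some $\nu_x$. All these limits are supported on $P$.

For smooth $f$, stationarity and Taylor's formula give
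$$\sum_x\int(\partial_{x+1}f-\partial_xf)\,d\nu_x=0.\tag{13}$$

From now on $x$ is odd. Apply (13) to $u_{x+1}f$. Since $u_{x+1}=0$ on $P$, this shows $\nu_x=\nu_{x+1}$. Near $P$ we have the identity
$$\frac{j_x}{a_xu_x}-\frac{j_{x+1}}{a_{x+1}(u_{x+2}+d/N)}=1.$$
It follows that
$$\nu=\psi_x\nu_x,\qquad\text{where}\quad\psi_x(u)=\frac1{a_xu_x}-\frac1{a_{x+1}u_{x+2}}.$$
The formula for $u^*$ shows that $\psi_x(u^*)=\psi^*$ does not depend on $x$.

Let $\epsilon_x=\operatorname{sgn}(u_x-u^*_x)$. Apply (13) to $f=\sum_{x\text{ odd}}f_x(u_x)$, with smooth $f_x'$ converging boundedly and pointwise to $\epsilon_x$. This gives
$$\sum_{x\text{ odd}}\int(\epsilon_{x+2}-\epsilon_x)\,d\nu_x=0.$$
The same sum with $\nu$ in place of $\nu_x$ telescopes to zero. Hence
$$\sum_{x\text{ odd}}\int(\epsilon_{x+2}-\epsilon_x)(\psi_x-\psi^*)\,d\nu_x=0.$$

The function $\psi_x$ is strictly decreasing in $u_x$ and strictly increasing in $u_{x+2}$. So each integrand is nonnegative, and it is positive where $\epsilon_x\ne\epsilon_{x+2}$. Since $\nu\ll\nu_x$, all the signs agree $\nu$-almost surely. Both $u$ and $u^*$ have total mass one, so $\nu=\delta_{u^*}$. ∎

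## 6. Proof of Theorem 6

The sites $1,2,3$ will carry a cyclic flow of mass. Site $0$ can invade during one part of the cycle, and such invasions push the cycle away from the boundary of the simplex.

Let $\gamma=\min(1-\beta,1/2)/11$ and $M=2/\gamma$. Then $\min(Nd,\sqrt N)\ge N^{11\gamma}$. Put
$$k=(k_0,k_1,k_2,k_3)=\big(0,\,A(2,3),\,A(3,1),\,A(1,2)\big).$$
Direct computation gives $s_1(k)=s_2(k)=s_3(k)=0$. Consider the strictly positive rates satisfying
$$k_1,k_2,k_3\in(1,2),\qquad A(1,0),\,A(2,0)>6M+3,\qquad s_0(k)<0.$$
This set is open. It is nonempty, because $A(0,3)$ can be taken large.

Let $m=\eta_0$, $v=\min(u_1,u_2,u_3)$ and $F=\prod_{x=1}^3u_x^{k_x}$. Then $v^6\le(u_1u_2u_3)^2\le F\le v$. Set
$$B=\{F\ge N^{-\gamma}\},\qquad B'=\{F\ge N^{-2\gamma}\}.$$
On $B'$ we have $\eta_1,\eta_2,\eta_3\ge N^{1-2\gamma}\ge N^{10/11}$. It suffices to show $\mu_N(B')\to1$.

**Step 1: the function $U$.** Let $U=\prod_{x=1}^3\eta_x^{k_x}$. Since $k_x>1$, we have $(1-t)^{k_x}\ge1-k_xt+ct^2$ on $[0,1]$. Argue as in Step 3 of §4.1, keeping this extra term and using that all rates are positive. Where $U>0$, this gives
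$$\mathcal LU/U\ge-C+c\sum_{x=1}^3\frac{N-\eta_x}{\eta_x}.$$
Off $B$ we have $v<N^{-\gamma/6}$, so $\mathcal LU\ge U\ge dU$ there.

**Step 2: the invasion corrector.** From now on we work on $B'\setminus B$. Put $\epsilon_N=N^{2\gamma-1}$ and $\omega=N^2\epsilon_N^2=N^{4\gamma}$. For $x=1,2,3$, a jump changes $\log u_x$ by $O(\epsilon_N)$. Therefore
$$\mathcal L\log u_x=Ns_x(u)+O(\omega).\tag{14}$$
Also $|s_x(u)|\le2+Cu_0$. Define
$$w=\Big(\frac{u_1u_2}{u_1u_2+u_3}\Big)^M,\qquad z=\log w.$$
As a function of $(\log u_1,\log u_2,\log u_3)$, $z$ has first derivatives in $[-M,M]$ and bounded second derivatives. So
$$|\mathcal Lz|\le6MN+C(m+\omega).$$

With $K=4\bar r$, put
$$G_0=g_w(m),\qquad h=g_w'(m)=\frac{Kw}{(mw+K)^2},\qquad\Lambda=N(d+m)h.$$
Then $h\le w\le1$ and $\partial_zG_0=G_0(1-G_0)=mh\le1$.

Let $\Delta_m$ denote the increment of $G_0$ with $w$ frozen. The map $t\mapsto t(1-t)$ is 1-Lipschitz on $[0,1]$, so Taylor's formula in $z$ gives
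$$\Delta G_0=\Delta_m+mh\,\Delta z+O(\epsilon_N|\Delta_m|+\epsilon_N^2).$$
By (3) and (4),
$$\mathcal LG_0\ge\Lambda\big(s_0(u)-6M-1-o(1)\big)-C(m+\omega).$$

Choose $\delta>0$ such that $s_0(u)\ge6M+3$ whenever $u_0,u_3\le\delta$. There are two other cases.

- If $u_0>\delta$, then $\Lambda\le2N\le Cm$.
- If $u_3>\delta$, then $u_1u_2u_3\le N^{-\gamma/2}$ gives $w\le CN^{-\gamma M/2}=C/N$. Hence $\Lambda\le C(1+m)$.

In all cases,
$$\mathcal LG_0\ge\Lambda-C(m+\omega).\tag{15}$$

**Step 3: spreading the gain around the cycle.** Let $\Theta=u_3+2u_1$. Then
$$\mathcal L\Theta=N(k_1u_2u_3+k_2u_1u_3-2k_3u_1u_2)+O(m+1)\ge NE-C(m+1),$$
where $E=u_3(u_1+u_2)-4u_1u_2\ge-1$. We claim that
$$\Lambda/2+m+N^{10\gamma}E\ge N^{6\gamma}.\tag{16}$$

This is clear if $m\ge N/2$. If $u_3(u_1+u_2)\ge8u_1u_2$, then $E\ge v^2\ge N^{-4\gamma}$, and (16) follows.

In the remaining case $u_3<2(u_1+u_2)$, so $u_1+u_2>1/6$ and $u_3<48u_1u_2$. Thus $w\ge49^{-M}$. As in (12),
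$$\Lambda/2+m\ge c\min(Nd,\sqrt N)\ge cN^{11\gamma},$$
which proves (16).

Put $G=G_0+N^{10\gamma-1}\Theta\in[0,3]$. By (15), (16) and the expansion of $\Delta G_0$,
$$\mathcal LG\ge\Lambda/2+N^{6\gamma}-C(m+\omega),\qquad\textstyle\sum q|\Delta G|\le C(\Lambda+N^2\epsilon_N).$$

**Step 4: the function $W$.** Fix a large constant $\lambda$, and let $f=F^{-\lambda}$ and $W=f\,(4-G)$. By (14), $\mathcal L\log F=|s_0(k)|\,m+O(\omega)$. Hence
$$\mathcal Lf/f\le-c\lambda m+C_\lambda\omega,\qquad|\Delta f|\le C_\lambda\epsilon_Nf.$$
By (1),
$$\mathcal LW/f\le-(c\lambda-C)m-(1/2-C_\lambda\epsilon_N)\Lambda-N^{6\gamma}+C_\lambda N^{4\gamma}.$$
This is nonpositive when $\lambda$, and then $N$, is large. Lemma 7 gives
$$\mu_N(\mathcal H_N\setminus B')\le C_\lambda N^{C-\lambda\gamma},$$
with $C$ independent of $\lambda$. Taking $\lambda>C/\gamma$ completes the proof. ∎
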